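\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak S}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tile}[1]{\tikz[scale=0.6]{\draw (0,0) rectangle (1,1);
  \draw[blue,thick] #1;}}
\DeclareMathOperator{\bwt}{bwt}
\DeclareMathOperator{\QBPD}{QBPD}
\DeclareMathOperator{\cross}{cr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum bumpless pipe dreams, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

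\begin{document}

\begin{abstract}
Quantum double Schubert polynomials represent the Schubert basis of the
equivariant quantum cohomology of the flag variety. Le, Ouyang, Tao, Restivo and
Zhang expressed them as weighted sums over quantum bumpless pipe dreams, using a
transition equation and five kinds of bijections. We give a short proof of their
formula directly from the divided difference definition. It rests on one identity
for a single column of tiles, which follows from the Leibniz rule and the
three-term recurrence for a tridiagonal determinant.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LS} are obtained
by applying divided difference operators to an explicit product. Lam, Lee and
Shimozono \cite{LLS} showed that their double versions are generating functions of
certain tilings, the bumpless pipe dreams. This formula now has several other
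proofs, by the transition equation \cite{Weigandt} and by the Yang--Baxter
equation \cite{BS}, and for single Schubert polynomials also by puzzles
\cite{Xiong} and by chains in the Bruhat order \cite{Yu}.

In quantum cohomology the corresponding role is played by the quantum Schubert
polynomials \cite{FGP} and their double versions $\g^q_w(x,y)$ \cite{KM,CF,LamS}.
Le, Ouyang, Tao, Restivo and Zhang \cite{LOTRZ} enlarged the set of tiles,
defined quantum bumpless pipe dreams (QBPDs), and proved that
\begin{equation}\label{eq:intro}
\g^q_w(x,y)=\sum_{P\in\QBPD(w)}\bwt(P).
\end{equation}
Their argument is the only earlier proof of \eqref{eq:intro} that we know. It
derives a transition equation from the equivariant quantum Monk rule. It then
shows that QBPDs are generated by droop and lift moves, establishes stability,
and uses the moves to classify the corners of the QBPDs for each permutation in
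the equation. Four bijections and a further family of cancelling bijections
match the terms. A different signed expansion of $\g^q_w(x,y)$, into products of
quantum factorial elementary polynomials, was given by Samuel \cite{Samuel}.

We prove \eqref{eq:intro} with none of these ingredients. The only outside fact
we use is the rule \eqref{eq:nil} for composing divided differences. The
polynomial $\g^q_w(x,y)$ is defined by applying divided differences in $y$ to a
product of tridiagonal determinants, one for each $y_j$. We show that a string
of consecutive divided differences, applied to such a product, produces exactly
one column of tiles (Proposition~\ref{prop:column}). This identity makes no
mention of $w$ or of reducedness. The recurrence for the determinants, with the
Leibniz rule, gives three terms, and they correspond to the three ways in which a
column can end. Applying the identity once for each column proves
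\eqref{eq:intro}.

Several ideas here have precedents. Letting the nilCoxeter relations discard
double crossings is the method of Fomin and Stanley \cite{FS}. Lascoux
\cite{Lascoux} used divided differences to evaluate partition functions of
partial square ice configurations, and Yu \cite{Yu} builds ordinary bumpless pipe
dreams one row at a time, using rectangular grids as we do. The reading of the
tridiagonal determinant in terms of single cells and dominoes appears in
\cite{FGP}. Our contribution is the column identity, in particular its treatment
of pipes that move upward, and the resulting proof.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:qbpd} recalls QBPDs
and states the formula as Theorem~\ref{thm:main}. Three algebraic identities are
proved in Section~\ref{sec:brackets}, the column identity in
Section~\ref{sec:columns}, and the theorem in Section~\ref{sec:proof}.
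Section~\ref{sec:future} raises two questions.

\section{Background}\label{sec:background}

Let $[n]=\{1,\dots,n\}$. Permutations are composed as functions, $s_j$ exchanges
$j$ and $j+1$, $\ell(w)$ is the number of inversions of $w$, and $w_0\in S_n$ is
given by $w_0(i)=n+1-i$. Rows of a grid are numbered from the top and columns
from the left.

\subsection{Divided differences}
We work with polynomials in $y_1,y_2,\dots$ over
$\Z[x_1,x_2,\dots,q_1,q_2,\dots]$, and $s_j$ acts by exchanging $y_j$ and
$y_{j+1}$. Put
\[
D_jF=\frac{s_jF-F}{y_j-y_{j+1}},
\]
the negative of the usual operator $\partial^y_j$. Then $D_js_j=-D_j$, and $D_j$
commutes with multiplication by anything symmetric in $y_j,y_{j+1}$. The
definition also gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
D_j\bigl((x_h-y_j)F\bigr)=(x_h-y_{j+1})D_jF+F.
\end{equation}
For a reduced word $v=s_{a_1}\cdots s_{a_l}$, the operator
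$D_v=D_{a_1}\cdots D_{a_l}$ depends only on $v$, and
\begin{equation}\label{eq:nil}
D_uD_v=\begin{cases}D_{uv}&\text{if }\ell(uv)=\ell(u)+\ell(v),\\
0&\text{otherwise;}\end{cases}
\end{equation}
see \cite[Chapter II]{Macdonald}.

\subsection{Quantum double Schubert polynomials}
Let $G_k$ be the $k\times k$ tridiagonal matrix with diagonal $x_1,\dots,x_k$,
superdiagonal $q_1,\dots,q_{k-1}$, and all subdiagonal entries $-1$. Set
\[
f_0(t)=0,\qquad f_1(t)=1,\qquad f_{k+1}(t)=\det(G_k-t)\quad(k\ge1),
\]
and $q_0=0$. Expansion along the last row gives
\begin{equation}\label{eq:three}
f_{h+1}(t)=(x_h-t)f_h(t)+q_{h-1}f_{h-1}(t)\qquad(h\ge1).
\end{equation}
For a sequence $A=(a_1,\dots,a_r)$ of nonnegative integers and a polynomial $F$,
write
\[
f_A=f_{a_1}(y_1)\cdots f_{a_r}(y_r),\qquad
f_A\otimes F=f_A\cdot F(y_{r+1},y_{r+2},\dots).
\]
Thus $D_{r+j}(f_A\otimes F)=f_A\otimes D_jF$. Commas between sequences denote
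concatenation.

The \emph{quantum double Schubert polynomial} of $w\in S_n$ is defined
\cite{KM,CF}, with the conventions of \cite{LOTRZ}, by
\begin{equation}\label{eq:def}
\g^q_w(x,y)=(-1)^{\ell(ww_0)}\,\partial^y_{ww_0}\prod_{k=1}^{n-1}\det(G_k-y_{n-k})
=D_{ww_0}\,f_{(n,n-1,\dots,1)}.
\end{equation}

\section{Quantum bumpless pipe dreams}\label{sec:qbpd}

The next two definitions are those of \cite{LOTRZ}, phrased so that they apply
to any rectangular grid.

\begin{definition}\label{def:qbpd}
Consider the following tiles. Each elbow is named for the two sides it joins, and
the domino covers two cells of one column.
\begin{center}\small
\begin{tabular}{ccccccccc}
\tikz[scale=0.6]{\draw (0,0) rectangle (1,1);}&
\tile{(0,0.5)--(1,0.5)}&
\tile{(0.5,0)--(0.5,1)}&
\tile{(0,0.5)--(1,0.5) (0.5,0)--(0.5,1)}&
\tile{(1,0.5) arc (90:180:0.5)}&
\tile{(0,0.5) arc (-90:0:0.5)}&
\tile{(0.5,1) arc (180:270:0.5)}&
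\tile{(0.5,0) arc (0:90:0.5)}&
\tikz[scale=0.6]{\draw (0,0) rectangle (1,2);}\\
empty&horizontal&vertical&cross&SE&NW&NE&SW&domino
\end{tabular}
\end{center}
A \emph{tiling} is a covering of a grid by these tiles in which the strands join
up into \emph{pipes} that enter on the right side, end on the boundary, and never
travel rightward. It is \emph{reduced} if any two pipes cross at most once. For
$w\in S_n$, let $\QBPD(w)$ be the set of reduced tilings of the $n\times n$ grid
with $n$ pipes in which the pipe entering in row $i$ ends at the bottom of column
$w(i)$.
\end{definition}

\begin{definition}\label{def:bwt}
The \emph{binomial weight} $\bwt(P)$ of a tiling $P$ is the product of the weights
of its tiles. A tile in row $i$ and column $j$ has weight
\begin{itemize}
\item $x_i-y_j$ if it is empty;
\item $q_i$ if it is a domino covering rows $i$ and $i+1$, or a cross whose
vertical strand travels upward;
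\item $-q_i$ if it is an SW elbow, or a vertical tile whose strand travels upward;
\item $1$ in all other cases.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{LOTRZ}}]\label{thm:main}
For every $w\in S_n$,
\[
\g^q_w(x,y)=\sum_{P\in\QBPD(w)}\bwt(P).
\]
\end{theorem}

\subsection{Brackets}\label{sec:brackets}
For nonnegative integers $a_0,\dots,a_m$, define
\[
\br{a_0,a_1,\dots,a_m}=D_m\cdots D_2D_1\,f_{(a_0,a_1,\dots,a_m)}.
\]

\begin{lemma}\label{lem:bracket}
Let $A$ and $I=(i_1,\dots,i_m)$ be sequences, possibly empty.
\begin{itemize}
\item[(a)] $\br{a,b,A}=-\br{b,a,A}$. In particular, $\br{a,a,A}=0$.
\item[(b)] $\br{a,b,a,A}=D_1\bigl(f_a\otimes\br{b,a,A}\bigr)$ for $a\ge1$.
\item[(c)] For $h\ge1$,
\begin{align*}
\br{h+1,I}={}&(x_h-y_{m+1})\br{h,I}\\
&+\sum_{j=1}^m D_{j-1}\cdots D_1
\bigl(f_{(h,i_1,\dots,i_{j-1})}\otimes\br{i_j,\dots,i_m}\bigr)\\
&+q_{h-1}\br{h-1,I}.
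\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the relation $D_1s_1=-D_1$.

For (b), put $\varphi=f_b/f_a$. Then $f_{(a,b,a,A)}=f_{(a,a,a,A)}\,\varphi(y_2)$,
and the first factor is symmetric in $y_1,y_2,y_3$. Direct computation gives
\[
D_2D_1\varphi(y_2)
=-\sum_{i=1}^3\frac{\varphi(y_i)}{\prod_{j\in[3],\,j\ne i}(y_i-y_j)}
=D_1D_2\varphi(y_2).
\]
So $D_2D_1$ may be replaced by $D_1D_2$ in the definition of $\br{a,b,a,A}$. Now
move $D_1$ to the far left, past $D_3,D_4,\dots$.

For (c), expand the factor $f_{h+1}(y_1)$ by \eqref{eq:three}. Applying
\eqref{eq:leibniz} $m$ times gives
\[
D_m\cdots D_1\bigl((x_h-y_1)F\bigr)=(x_h-y_{m+1})D_m\cdots D_1F
+\sum_{j=1}^m(D_{j-1}\cdots D_1)(D_m\cdots D_{j+1})F,
\]
where we have interchanged the two commuting groups of operators in each summand.
Take $F=f_{(h,I)}$.
\end{proof}

\subsection{Columns}\label{sec:columns}

\begin{definition}
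Let $I=(i_1,\dots,i_m)$ with $h>i_1>\dots>i_m\ge1$. A \emph{column of type
$(h;I)$} is a tiling $C$ of a single column, with rows $1,\dots,h-1$, whose pipes
enter in the rows $I$ and all leave through the left side. Let $J(C)$ be the
decreasing sequence of rows in which they leave. On each side, number the ends of
the pipes $1,\dots,m$ \emph{from the bottom}, and let $\pi_C\in S_m$ send the
number of the left end of each pipe to the number of its right end. Put
\[
\Phi(C)=\bwt_{m+1}(C)\,D_{\pi_C}f_{J(C)},\qquad
Z(h;I)=\sum_{C\text{ of type }(h;I)}\Phi(C),
\]
where $\bwt_k(C)$ is the weight of $C$ when it is placed in column $k$.
\end{definition}

A pipe of $C$ either goes straight across or has one vertical segment, and
distinct segments occupy disjoint intervals of rows. So $\pi_C$ is a product of
disjoint cycles, one for each segment. For a pipe with right end $j$ and left end
$j'$, the cycle is
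\begin{equation}\label{eq:cycles}
s_{j-1}s_{j-2}\cdots s_{j'}\ \text{ if the pipe descends},\qquad
s_js_{j+1}\cdots s_{j'-1}\ \text{ if it rises}.
\end{equation}
There is one letter for each cross, so $C$ has exactly $\ell(\pi_C)$ crosses. Note
also that $\bwt_{m+1}(C)$ commutes with $D_1,\dots,D_{m-1}$.

\begin{proposition}[Column identity]\label{prop:column}
If $I=(i_1,\dots,i_m)$ and $h>i_1>\dots>i_m\ge1$, then $\br{h,I}=Z(h;I)$.
\end{proposition}

\begin{proof}
We use induction on $h$. If $h=1$, then $I$ is empty and both sides are $1$.
Assume the identity for $1,\dots,h$, and sort the columns $C$ of type $(h+1;I)$ by
the tile covering their bottom cell, in row $h$. No pipe meets the bottom edge, so
the three cases below are exhaustive. We show that they contribute the three lines
of Lemma~\ref{lem:bracket}(c).

\smallskip\noindent\emph{Case 1: the bottom tile is empty.}
If $h\notin I$, deleting this tile shows that the contribution is
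$(x_h-y_{m+1})Z(h;I)=(x_h-y_{m+1})\br{h,I}$. If $h\in I$, there are no such
columns, and $\br{h,I}=0$ by Lemma~\ref{lem:bracket}(a).

\smallskip\noindent\emph{Case 2: the bottom tile is horizontal or an NW elbow.}
The pipe leaving in row $h$ enters in some row $i_j\le h$, and it crosses the
pipes entering in rows $i_{j-1},\dots,i_1$ on its way down. This determines rows
$i_j,\dots,h$, which have weight $1$. The rows above them form an arbitrary column
of type $(i_j;i_{j+1},\dots,i_m)$. By \eqref{eq:cycles} and induction, the
contribution for this $j$ is
\[
D_{j-1}\cdots D_1\bigl(f_{(h,i_1,\dots,i_{j-1})}\otimes\br{i_j,\dots,i_m}\bigr).
\]
If $i_1<h$, every $j$ occurs. If $i_1=h$, only $j=1$ occurs, but then the
displayed expression vanishes for $j>1$, because $D_1$ is applied to a polynomial
symmetric in $y_1,y_2$.

\smallskip\noindent\emph{Case 3: the bottom tile is a domino or an NE elbow.}
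We must show that the contribution $W$ equals $q_{h-1}\br{h-1,I}$. Both are zero
if $h=1$, so let $h\ge2$.

(i) Suppose that $h\notin I$, so the tile is a domino. If $h-1\notin I$, deleting
it gives $W=q_{h-1}Z(h-1;I)=q_{h-1}\br{h-1,I}$. If $h-1\in I$, no domino fits, and
$\br{h-1,I}=0$ by Lemma~\ref{lem:bracket}(a).

(ii) Suppose that $I=(h,I')$ and $h-1\notin I$. The pipe entering in row $h$ rises
into an SW elbow or a vertical tile, of weight $-q_{h-1}$. Delete row $h$ and
replace that tile by a horizontal tile or an NE elbow, respectively, so that the
pipe now enters in row $h-1$. This is a bijection onto the columns of type
$(h;h-1,I')$, and it preserves $J(C)$ and $\pi_C$. By induction and
Lemma~\ref{lem:bracket}(a),
\[
W=-q_{h-1}\br{h,h-1,I'}=q_{h-1}\br{h-1,h,I'}.
\]

(iii) Suppose that $I=(h,h-1,I')$. The pipe entering in row $h$ rises into a
cross, of weight $q_{h-1}$. Delete row $h$ and replace the cross by an NE elbow.
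This is a bijection $C\mapsto C'$ onto those columns of type $(h;h-1,I')$ whose
bottom tile is an NE elbow. We have $J(C)=(h-1,J(C'))$, so by \eqref{eq:cycles},
\[
\Phi(C)=q_{h-1}D_1\bigl(f_{h-1}\otimes\Phi(C')\bigr).
\]
Every other column $C'$ of type $(h;h-1,I')$ has a horizontal bottom tile. For
such a column $\Phi(C')$ has the form $f_{h-1}\otimes F$, so the right side of the
last display is zero. We may therefore sum over all $C'$. By induction and
Lemma~\ref{lem:bracket}(b),
\[
W=q_{h-1}D_1\bigl(f_{h-1}\otimes\br{h,h-1,I'}\bigr)=q_{h-1}\br{h-1,h,h-1,I'}.
\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \r in {1,2,3}{\node at (-0.7,3.5-\r) {$\r$};}
\draw (0,0) grid (1,3);
\draw[blue,thick] (0,0.5)--(1,0.5) (0,1.5)--(1,1.5);
\node at (0.5,-0.6) {$x_1-y_3$};
\begin{scope}[shift={(4,0)}]
\draw (0,0) grid (1,3);
\draw[blue,thick] (0,0.5)--(1,0.5);
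\draw[blue,thick] (0.5,2) arc (180:270:0.5);
\draw[blue,thick] (0.5,2) arc (0:90:0.5);
\node at (0.5,-0.6) {$-q_1$};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw (0,0) grid (1,3);
\draw[blue,thick] (0,1.5)--(1,1.5) (0.5,1)--(0.5,2);
\draw[blue,thick] (0.5,1) arc (180:270:0.5);
\draw[blue,thick] (0.5,2) arc (0:90:0.5);
\node at (0.5,-0.6) {$-q_1q_2$};
\end{scope}
\end{tikzpicture}
\caption{The columns of type $(4;3,2)$ and their weights}
\label{fig:columns}
\end{figure}

\begin{example}
For $w=4213$ we have $ww_0=s_2s_1$, so $\g^q_w(x,y)=\br{4,3,2}$. The three columns
in Figure~\ref{fig:columns} give
\begin{align*}
\g^q_{4213}(x,y)&=(x_1-y_3)f_{(3,2)}-q_1f_{(3,1)}-q_1q_2D_1f_{(2,1)}\\
&=\bigl((x_1-y_2)(x_1-y_3)-q_1\bigr)\bigl((x_1-y_1)(x_2-y_1)+q_1\bigr)-q_1q_2.
\end{align*}
Multiplying out the two large factors gives five terms in all, the weights of the
five QBPDs for $4213$.
\end{example}

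\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In order to remove columns one at a time, we allow rectangular grids. Let
$K=(r_1,\dots,r_k)$ with $n\ge r_1>\dots>r_k\ge1$, and let $v\in S_k$. Denote by
$\mathcal T(K,v)$ the set of tilings of the grid with $n$ rows and $k$ columns
that have $k$ pipes, the $j$th of which enters in row $r_j$ and ends at the bottom
of column $v(j)$. For such a tiling $P$, with $\cross(P)$ crosses, put
\[
\delta(P)=\cross(P)+\ell(v)-\binom k2 .
\]
Pipes $j<j'$ cross an odd number of times exactly when their endpoints alternate
around the boundary, that is, when $v(j)<v(j')$. There are $\binom k2-\ell(v)$
such pairs. Hence $\delta(P)\ge0$, with equality if and only if $P$ is reduced.

\begin{proposition}\label{prop:rect}
The sum of $\bwt(P)$ over the reduced tilings $P\in\mathcal T(K,v)$ is $D_vf_K$.
\end{proposition}

\begin{proof}
We use induction on $k$; both sides are $1$ for $k=0$. Let $p=v^{-1}(k)$ and write
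$K=(L,h,I)$, where $h=r_p$. Deleting the entry $k$ from the one-line notation of
$v$ leaves a permutation $u\in S_{k-1}$ with $v=u\,s_{k-1}\cdots s_p$ and
$\ell(v)=\ell(u)+k-p$. By Proposition~\ref{prop:column},
\begin{equation}\label{eq:peel}
D_vf_K=D_u\bigl(f_L\otimes\br{h,I}\bigr)
=\sum_{C\text{ of type }(h;I)}\bwt_k(C)\,D_uD_{\sigma_C}f_{(L,J(C))},
\end{equation}
where $\sigma_C\in S_{k-1}$ is obtained from $\pi_C$ by replacing each $s_j$ with
$s_{j+p-1}$. Here we used that $D_u$ commutes with multiplication by $y_k$.

Now let $P\in\mathcal T(K,v)$. Its $p$th pipe never leaves column $k$, so it turns
down in row $h$ and runs straight to the bottom, crossing the $p-1$ pipes that
enter in the rows $L$. These tiles have weight $1$, and the tiles above them form
a column $C$ of type $(h;I)$. The first $k-1$ columns form a tiling
$P'\in\mathcal T\bigl((L,J(C)),u\sigma_C\bigr)$. Conversely, every such pair
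$(C,P')$ comes from exactly one $P$. We have $\bwt(P)=\bwt_k(C)\bwt(P')$ and
$\cross(P)=\cross(P')+\ell(\sigma_C)+p-1$, and therefore
\[
\delta(P)=\delta(P')+\bigl(\ell(u)+\ell(\sigma_C)-\ell(u\sigma_C)\bigr).
\]
Both summands are nonnegative. So $P$ is reduced if and only if $P'$ is reduced
and $\ell(u\sigma_C)=\ell(u)+\ell(\sigma_C)$. By induction, the reduced tilings
with a given $C$ have total weight $\bwt_k(C)\,D_{u\sigma_C}f_{(L,J(C))}$ if the
lengths add, and $0$ if they do not. By \eqref{eq:nil}, this is the term of
\eqref{eq:peel} indexed by $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=(n,n-1,\dots,1)$ and $v=ww_0$. The $j$th pipe enters in row $w_0(j)$ and
ends in column $w(w_0(j))$, so the reduced tilings in $\mathcal T(K,v)$ are
exactly the elements of $\QBPD(w)$. By Proposition~\ref{prop:rect} their total
weight is $D_{ww_0}f_K$, which is $\g^q_w(x,y)$ by \eqref{eq:def}.
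\end{proof}

\begin{remark}
When all $q_i$ are zero, Case 3 and Lemma~\ref{lem:bracket}(b) are not needed.
What remains is a proof of the bumpless pipe dream formula of \cite{LLS} for
double Schubert polynomials.
\end{remark}

\section{Future Directions}\label{sec:future}

The formula of Theorem~\ref{thm:main} has cancellation, and \cite{LOTRZ} asks for
one that does not. We have not addressed that question. Equation \eqref{eq:peel}
suggests looking first for cancellations among two or three adjacent columns.

Quantum double Grothendieck polynomials \cite{LM} are also obtained by applying
operators in $y$ to a product with one factor for each $y_j$. It would be
interesting to know whether Proposition~\ref{prop:column} has an analogue for
those operators, which could lead to a tiling formula in quantum $K$-theory.

\end{document}
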